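\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\DeclareMathOperator\GF{GF}
\DeclareMathOperator\PG{PG}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\tr{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Trans}{\mathrm{T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\vG}{{\bm G}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{M\"obius Pairs of Arbitrary Dimension and Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pairs of mutually inscribed and circumscribed $n$-simplices, or M\"obius pairs,
encode commutation relations among generalised Pauli operators. Null polarities
are known to provide non-degenerate pairs over every field when $n\geq3$ is odd.
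We show that $\PG(n,F)$, $n\geq2$, contains a non-degenerate M\"obius pair
precisely when $n$ is odd, or $n\geq4$ and $F\neq\GF(2)$. The incidences of a
M\"obius configuration are described by a permutation, its \emph{type}, and null
polarities give only the identity. We prove that \emph{every} type occurs in all
but finitely many spaces $\PG(n,F)$ with $n\geq4$ and $F\neq\GF(2)$. More
generally, over any field other than $\GF(2)$, all sufficiently sparse systems of
incidences between two simplices can be prescribed exactly. For fixed $q>1024$ we
also find the asymptotic number of M\"obius pairs of each type in $\PG(n,q)$.
\end{abstract}

\section{Introduction}

Commutativity in a generalised Pauli group of prime-dimensional qudits is governed
by a symplectic polar space \cite{hos-polar}. Havlicek, Odehnal and Saniga
\cite{hos} used this correspondence to interpret M\"obius pairs of simplices as
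families of operators. Their main theorem gives a non-degenerate M\"obius pair in
every odd dimension $n\geq3$ over every field. The two simplices are linked by a
null polarity, and the authors ask for an extension of their theory to arbitrary
M\"obius pairs.

A null polarity restricts both the dimension and the way in which the simplices
are inscribed in each other. The purpose of this article is to remove these two
restrictions. First, we determine all dimensions and fields for which a
non-degenerate pair exists. Next, we construct simplices with arbitrarily
prescribed sparse incidences. Together with two further arguments, this settles
the embedding problem for generalised M\"obius configurations \cite{petelczyc} in
all but finitely many spaces of dimension $n\geq4$. Finally, the results are
expressed in terms of commuting group elements.

\section{M\"obius pairs in arbitrary dimension}\label{se:dim}

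Let $F$ be a commutative field, $n\geq2$, and $N:=n+1$. A \emph{face} of an
$n$-simplex in $\PG(n,F)$ will always be a hyperplane spanned by $n$ vertices. As
in \cite{hos}, two $n$-simplices form a \emph{non-degenerate M\"obius pair} if
every vertex of either simplex lies in exactly one face of the other.

Let $\varphi$ be a permutation of $\{1,\ldots,N\}$. Such a pair
$\cP=(P_1,\ldots,P_N)$, $\cQ=(Q_1,\ldots,Q_N)$ has \emph{type} $\varphi$ if, for
all $j$, the face of $\cP$ opposite $P_j$ contains $Q_j$, and the face of $\cQ$
opposite $Q_j$ contains $P_{\varphi(j)}$. If the vertices of $\cQ$ are the poles
of the faces of $\cP$ under a null polarity, then the type is the identity.

The case $n=3$ is classical; see \cite{moebius} and \cite{bauer}. For the early
work of Berzolari, Herrmann and Coxeter in higher dimensions, which includes
examples without a null polarity, we rely on the account in
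\cite[Section~2]{hos}. Petelczyc \cite{petelczyc} introduced the abstract
configuration of type $\varphi$ and showed that, for $N\geq4$, its isomorphism
class corresponds to the conjugacy class of $\varphi$. He records embeddability
in projective spaces as an open problem, partly solved in \cite{hos} for
$\varphi=\id$. Bailey and Craigen \cite{bailey} proved that real orthogonal
matrices whose zeros are exactly the diagonal entries exist in all orders other
than $1$ and $3$. By the description below, this gives real pairs of type $\id$
for all $n\geq3$. Their basic example of odd order involves $\sqrt3$.

Choose coordinates in which $\cP$ is given by the standard basis, and let the
columns of $M\in\GL_N(F)$ represent $Q_1,\ldots,Q_N$. The rows of $M^{-1}$ are
then equations for the faces of $\cQ$. So we have a non-degenerate M\"obius pair
precisely when every column of $M$ and of $M^{-1}$ has exactly one zero. Type
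$\varphi$ means
\begin{equation}\label{eq:type}
 M_{ij}=0\iff i=j,\qquad (M^{-1})_{ji}=0\iff i=\varphi(j).
\end{equation}
In this case we also say that $M$ has type $\varphi$. We write $I$ for identity
matrices and $J$ for all-one matrices of any shape.

The first lemma is the construction of \cite[Lemma~2.1]{bailey}, with the inverse
in place of the transpose.

\begin{lem}\label{lem:glue}
If there are matrices of type $\id$ over $F$ of orders $N_1$ and $N_2$, then there
is one of order $N_1+N_2-2$.
\end{lem}

\begin{proof}
Write the given matrices and their inverses as
\[
 \begin{pmatrix}B_i&x_i\\y_i^{\Trans}&0\end{pmatrix},\qquad
 \begin{pmatrix}\bar B_i&\bar x_i\\\bar y_i^{\Trans}&0\end{pmatrix}
 \qquad(i=1,2).
\]
Then $B_i\bar B_i+x_i\bar y_i^{\Trans}=I$, $B_i\bar x_i=0$,
$y_i^{\Trans}\bar B_i=0$, and $y_i^{\Trans}\bar x_i=1$. Hence
\[
 \begin{pmatrix}B_1&x_1y_2^{\Trans}\\x_2y_1^{\Trans}&B_2\end{pmatrix}
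 \begin{pmatrix}\bar B_1&\bar x_1\bar y_2^{\Trans}\\
 \bar x_2\bar y_1^{\Trans}&\bar B_2\end{pmatrix}=I,
\]
and both factors vanish exactly on the diagonal.
\end{proof}

\begin{lem}\label{lem:five}
If $|F|\notin\{2,5\}$, then there is a matrix of type $\id$ and order five over
$F$.
\end{lem}

\begin{proof}
We need $s,t\in F$ with
\begin{equation}\label{eq:st}
 2+s+t+2ts=0,\qquad st(1+s)(1+ts)(1+ts^3)\neq0.
\end{equation}
For $|F|=3$ take $s=t=1$. For $|F|=4$ or $|F|\geq7$ there is a $t$ with
$t(t^2-1)(t+2)(2t+1)\neq0$. Then $s:=-(t+2)/(2t+1)$ will do, since
\[
 1+s=\frac{t-1}{2t+1},\quad 1+ts=\frac{1-t^2}{2t+1},\quad
 1+ts^3=\frac{(1-t)^3(1+t)}{(2t+1)^3}.
\]
With $\delta:=t(1+ts^3)$ we have
\[
 R:=\begin{pmatrix}0&1&s\\ts&0&1\\t&ts&0\end{pmatrix},\qquad
 R^{-1}=\frac1\delta
 \begin{pmatrix}-ts&ts^2&1\\t&-ts&ts^2\\t^2s^2&t&-ts\end{pmatrix}.
\]
By (\ref{eq:st}), all row and column sums of $R$ are non-zero, whereas $JRJ=0$.
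Also, for $\sigma:=ts/\delta$ the matrix $R^{-1}+\sigma J$ vanishes exactly on the
diagonal. Write $\sigma=\alpha+\beta$ with $\alpha\beta\neq0$, and put
$K:=\left(\begin{smallmatrix}0&\alpha\\\beta&0\end{smallmatrix}\right)$. Then
$JKJ=\sigma J$, whence
\[
 \begin{pmatrix}K^{-1}&J\\J&R^{-1}+\sigma J\end{pmatrix}
 \begin{pmatrix}K&-KJR\\-RJK&R\end{pmatrix}=I.
\]
Both factors have the required zeros and no others.
\end{proof}

\begin{thm}\label{thm:dim}
For $n\geq2$ and any field $F$ the following statements hold:
\begin{enumerate}
\item $\PG(n,F)$ contains a non-degenerate M\"obius pair if, and only if, $n$ is
odd, or $n\geq4$ and $|F|\geq3$. The pair can be chosen of type $\id$, except
possibly in $\PG(4,5)$.
\item Over $\GF(2)$ every non-degenerate M\"obius pair has, after renumbering, the
matrix $J+I$ and the type $\id$.
\end{enumerate}
\end{thm}

\begin{proof}
Ad~(a): For odd $n$ this is \cite[Theorem~1]{hos}: the matrix of even order with
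entries $-1$ above, $0$ on, and $1$ below the diagonal has type $\id$. Using this
matrix of order four in Lemma~\ref{lem:glue}, we can raise the order of any matrix
of type $\id$ by two. So Lemma~\ref{lem:five} covers all even $n\geq4$ when
$|F|\notin\{2,5\}$.

Over $\GF(5)$ the matrix $J-I$ of order seven is its own inverse, which covers all
even $n\geq6$. A pair in $\PG(4,5)$ is given by
\[
 (C+C^2+C^3+4C^4)(4I+4C+2C^2+3C^3)=I,
\]
where $C$ is the permutation matrix of a $5$-cycle.

If $F=\GF(2)$ and $n$ is even, then every column with exactly one zero has sum
zero. Such columns cannot form a basis.

Finally, let $n=2$. If the three zeros of $M$ are in distinct rows, then each
$2\times2$ minor of $M$ is, up to sign, a product of two non-zero entries. So
$M^{-1}$ has no zeros. Otherwise we may assume that the lines $Q_1Q_2$ and
$P_1P_2$ coincide and that $Q_3$ lies on $P_1P_3$. Here $Q_3\neq P_3$, as $P_3$ is
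on two sides of $\cP$. The side of $\cQ$ through $P_3$ contains $Q_3$ and is
therefore $P_1P_3$. Thus $P_1$ is on two sides of $\cQ$, a contradiction.

Ad~(b): There are just $N$ binary vectors with exactly one zero, so all of them are
columns of $M$. As $N$ is even, $(J+I)^2=I$.
\end{proof}

\section{Simplices with prescribed incidences}\label{se:sparse}

Throughout this section $|F|\geq3$. Hence every element of $F$ is a sum of $r$
non-zero elements, for any $r\geq2$. Let $d\geq1$ be an integer. A set of matrix
positions is called \emph{$d$-sparse} if it has at most $d$ positions in each row
and each column. Our aim is to prescribe $d$-sparse sets of zeros for $M$ and
$M^{-1}$ simultaneously.

For $g\in\{22,23\}$ let $\Gamma:=\{1,\ldots,g\}$. Choose
$w:\Gamma\to F\setminus\{0\}$ with total sum zero and
\[
 w(3a-2)=w(3a)=-1,\quad w(3a-1)=1\qquad(a=1,\ldots,6).
\]
This is possible, since four or five values are still free. A \emph{cell} is a copy
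of $\Gamma^4$, endowed with the nowhere vanishing functions
\[
 u(s):=w(s_1)w(s_4),\qquad v(s):=w(s_2)w(s_3).
\]
For $s\in\Gamma^4$ and $a\in\{1,\ldots,6\}^4$ we define
\begin{align*}
 A_1(s)&:=\Gamma\times\Gamma\times\{s_3\}\times\{s_4\},&
 B_1(s)&:=\Gamma\times\{s_2\}\times\Gamma\times\{s_4\},\\
 A_2(s)&:=\{s_1\}\times\{s_2\}\times\Gamma\times\Gamma,&
 B_2(s)&:=\{s_1\}\times\Gamma\times\{s_3\}\times\Gamma,\\
 R_a&:=\textstyle\prod_{i=1}^4\{3a_i-2,3a_i-1\},&
 C_a&:=\textstyle\prod_{i=1}^4\{3a_i-1,3a_i\}.
\end{align*}
The sets on the left are called \emph{row boxes}, those on the right \emph{column
boxes}. The whole cell counts as a box of both kinds. The sets $R_a$ are mutually
disjoint, as are the sets $C_a$, and
\begin{equation}\label{eq:point}
 A_1(s)\cap A_2(s)=B_1(s)\cap B_2(s)=\{s\}.
\end{equation}

\begin{lem}\label{lem:box}
Let $X$ be a row box and $Y$ a column box of a cell. Then:
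\begin{enumerate}
\item $\sum_{s\in X}u(s)=\sum_{s\in Y}v(s)=0$.
\item $\sum_{s\in X\cap Y}u(s)v(s)$ equals $1$ if $(X,Y)=(R_a,C_a)$ for some $a$,
and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Each sum is a product of four sums, one for each coordinate. The sum of $w$
vanishes on $\Gamma$ and on each two-element factor of $R_a$ or $C_a$.

Ad~(a): One of these zero-sum sets occurs as the first or fourth factor of $X$, and
one occurs as the second or third factor of $Y$.

Ad~(b): If $X$ is no $R_a$ and $Y$ is no $C_b$, then both have the factor $\Gamma$
in some common coordinate. If exactly one of them is of this special form, then
the other has a factor $\Gamma$, and in that coordinate $X\cap Y$ has a
two-element factor of sum zero. Lastly, $R_a\cap C_b$ is empty for $a\neq b$. For
$a=b$ it is a single point, at which $u=v=1$.
\end{proof}

Let $N\geq10^{15}d^2$. The numbers $22^4$ and $23^4$ are coprime and their product
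is less than $N$. So there is an $N$-element set $\Omega$ which is a disjoint union
of cells $\Omega_i$, indexed by the residues $i$ modulo some $m$. A matrix indexed
by $\Omega\times\Omega$ splits into \emph{blocks} $(i,j)$. If a position lies in the
block $(i,j)$, we call $(i,j)$ its \emph{main block} and $(i+1,j)$ its
\emph{auxiliary block}.

The next proof is an exchange argument of the kind used by Sauer and Spencer
\cite{sauer} for packing graphs.

\begin{lem}\label{lem:place}
Let $\cZ,\cZ'\subseteq\{1,\ldots,N\}^2$ be $d$-sparse. There are bijections
$\sigma,\tau:\{1,\ldots,N\}\to\Omega$ such that the positions
\[
 (\sigma(i),\tau(j)),\ (i,j)\in\cZ,\qquad\text{and}\qquad
 (\tau(j),\sigma(i)),\ (j,i)\in\cZ',
\]
have altogether $2(|\cZ|+|\cZ'|)$ distinct main and auxiliary blocks, none of them
of the form $(l,l)$ or $(l,l+1)$.
\end{lem}

\begin{proof}
Form a bipartite graph on the symbols $P_1,\ldots,P_N,Q_1,\ldots,Q_N$ by joining
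$P_i$ and $Q_j$ when $(i,j)\in\cZ$ or $(j,i)\in\cZ'$. Its degrees are at most $2d$.
Given $\sigma$ and $\tau$, place $P_i$ at $\sigma(i)$ and $Q_j$ at $\tau(j)$. Write
$a\sim b$, and say that $a$ and $b$ are \emph{close}, if the indices of their cells
differ by $0$, $\pm1$ or $\pm2$. Each vertex is close to at most $10\cdot23^4$
vertices, itself included.

A \emph{conflict of the first kind} is an edge with close ends. A \emph{conflict of
the second kind} is a quadruple $(a,b,a',b')$ such that $ab$ and $a'b'$ are
distinct edges, $a\sim a'$, and $b\sim b'$. A placement without conflicts has the
required property. Indeed, a forbidden block $(l,l)$ or $(l,l+1)$ gives a conflict
of the first kind. If two positions share a block, then their row vertices are
close and so are their column vertices. This is a conflict of the second kind if
they come from distinct edges, and of the first kind otherwise.

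Call $z$ \emph{linked} to $a$ if it can be reached from $a$ in four steps which are
alternately ``stay, or move along an edge'' and ``move to a close vertex'',
beginning with either. This relation is symmetric. At most
\[
 2(2d+1)^2(10\cdot23^4)^2<10^{15}d^2\leq N
\]
vertices are linked to $a$. So for any $a$ we can choose an unlinked $z$ on the
same side of the graph and exchange their places. Below, $\sim$ refers to the
placement before the exchange.

No vertex is close to both $a$ and $z$. Hence the exchange destroys every conflict
which uses the closeness of $a$ to another vertex. The new close pairs are
$\{a,y\}$ with $y\sim z$ and $\{z,y\}$ with $y\sim a$, where $y\notin\{a,z\}$. None
of them is an edge, as $a$ and $z$ are unlinked. So no conflict of the first kind is
created, and all such conflicts can be removed in turn.

Assume that this has been done, and that a further exchange creates a conflict of
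the second kind. By symmetry we may write it as $(a,b,a',b')$ with $a'\sim z$ and
$a'\notin\{a,z\}$. We have $b\neq z$ and $b'\neq a$, because $a$ and $z$ are
unlinked. Also $b'\neq z$, for otherwise $a'z$ would have been a conflict of the
first kind. Thus $b$ and $b'$ have not moved, and $b\sim b'$. Now $a,b,b',a',z$
links $a$ to $z$, a contradiction. So the conflicts of the second kind can be
removed in turn as well.
\end{proof}

\begin{thm}\label{thm:sparse}
Let $|F|\geq3$ and $N\geq10^{15}d^2$. For any two $d$-sparse sets
$\cZ,\cZ'\subseteq\{1,\ldots,N\}^2$ there is an $M\in\GL_N(F)$ such that $M$
vanishes exactly on $\cZ$ and $M^{-1}$ vanishes exactly on $\cZ'$.
\end{thm}

\begin{proof}
Renumber the rows of $M$ by $\sigma$ and its columns by $\tau$, as in
Lemma~\ref{lem:place}. This renumbers the rows of $M^{-1}$ by $\tau$ and its columns
by $\sigma$. We may thus regard $\cZ$ and $\cZ'$ as disjoint subsets of
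$\Omega\times\Omega$ with the property stated there.

For a row box $X$ let $u_X\in F^\Omega$ agree with $u$ on $X$ and vanish elsewhere.
Define $v_Y$ likewise for a column box $Y$. A cell contains at most
$2\cdot23^2<6^4$ boxes of the form $A_r(s)$. To the boxes $A$ of this form in
$\Omega_i$ we can therefore assign distinct indices $a$. Let $R(A)$ and $C(A)$ be the
corresponding boxes $R_a$ and $C_a$ of the \emph{next} cell $\Omega_{i+1}$.

Fix non-zero $\theta_1,\theta_2\in F$ with $\theta_1+\theta_2=1$. For $i\neq j$ put
$c_{ij}:=-1$ if $(i,j)$ is the main block of a position in $\cZ'$, put
$c_{ij}:=-\theta_1^{-1}$ if it is the auxiliary block of a position in
$\cZ\cup\cZ'$, and put $c_{ij}:=1$ otherwise. Define
\begin{align*}
 L&:=\sum_{i\neq j}c_{ij}\,u_{\Omega_i}v_{\Omega_j}^{\Trans},\\
 E_1&:=-\theta_1\sum_A u_A\,v_{C(A)}^{\Trans},\\
 E_2&:=\theta_1^{-1}\sum_{(s,t)\in\cZ\cup\cZ'}\ \sum_{r=1}^2
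       \theta_r\,u_{R(A_r(s))}v_{B_r(t)}^{\Trans},\\
 T&:=-\sum_{(s,t)\in\cZ}\ \sum_{r=1}^2\theta_r\,u_{A_r(s)}v_{B_r(t)}^{\Trans},
\end{align*}
and define $T'$ like $T$, with $\cZ'$ instead of $\cZ$. Let $H:=L+E_1+E_2+T$. By
Lemma~\ref{lem:box}~(b), the only non-zero products $v_Y^{\Trans}u_X$ among the
vectors used here are $v_{C(A)}^{\Trans}u_{R(A)}=1$. Consequently,
\begin{equation}\label{eq:nil}
 H^2=E_1E_2=T+T',\qquad H^3=0.
\end{equation}

For a cell of size $k$ choose $c\in F$ with
\[
 c(1+c)(1+kc)(1+(k-1)c)\neq0.
\]
This is possible for $|F|\geq5$. Over $\GF(4)$ any $c\neq0,1$ works. Over $\GF(3)$
take $c=1$, noting that $22^4\equiv23^4\equiv1\pmod3$. Then neither $I+cJ$ nor its
inverse $I-c(1+kc)^{-1}J$ has a zero entry. Let $D$ be the block diagonal matrix
with these blocks $I+cJ$. Lemma~\ref{lem:box}~(a) gives $DH=HD=H$. So, by
(\ref{eq:nil}), the matrix $M:=D+H$ has the inverse $D^{-1}-H+H^2$. That is,
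\[
 M=D+(L+E_1+E_2+T),\qquad M^{-1}=D^{-1}-(L+E_1+E_2-T').
\]

It remains to locate the zeros. The diagonal blocks are those of $D$ and $D^{-1}$,
and contain none. In the other blocks we divide the $(x,y)$-entries of $M$ and
$-M^{-1}$ by $u(x)v(y)$. By Lemma~\ref{lem:place}, the following cases do not
overlap.

\emph{A block $(i,i+1)$.} The sets $C(A)$ are disjoint, so all quotients are $1$ or
$1-\theta_1=\theta_2$.

\emph{The auxiliary block of $(s,t)\in\cZ\cup\cZ'$.} The sets $R(A_1(s))$ and
$R(A_2(s))$ are disjoint, so each quotient is $-\theta_1^{-1}$ times one of
$1,\theta_1,\theta_2$.

\emph{The main block of $(s,t)\in\cZ\cup\cZ'$.} Let $\chi_r$ be the characteristic
function of $A_r(s)\times B_r(t)$ and $f:=1-\theta_1\chi_1-\theta_2\chi_2$. By
(\ref{eq:point}), $f$ vanishes at $(s,t)$ and nowhere else. For $(s,t)\in\cZ$ the
quotients are $f$ in $M$ and $1$ in $-M^{-1}$. For $(s,t)\in\cZ'$ they are $-1$ in
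$M$ and $-f$ in $-M^{-1}$.

\emph{Any other block.} All quotients are $1$.

Hence the zeros are exactly the prescribed ones.
\end{proof}

\begin{rem}
Geometrically, one may freely prescribe which vertices of either simplex lie in
which faces of the other, as long as no vertex or face takes part in more than $d$
of these incidences. No further incidence of this kind is forced. The field
$\GF(2)$ has to be excluded, as $\cZ=\emptyset$ shows. Some bound on $d$ is needed
too, since a $d\times d$ zero submatrix with $2d>N$ makes $M$ singular.
\end{rem}

\section{M\"obius pairs of arbitrary type}\label{se:type}

Theorem~\ref{thm:sparse} yields all types when the dimension is large. For the
remaining dimensions we begin with a construction over large fields. The $t$-th
coordinate of a row or column $x$ is written as $x[t]$. We use twice that a non-zero
polynomial of degree less than $|F|$ in each variable takes a non-zero value.

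\begin{lem}\label{lem:large}
If $n\geq4$ and $|F|>5n$, then $\GL_N(F)$ contains matrices of every type
$\varphi$.
\end{lem}

\begin{proof}
We construct the rows $h_j$ of $M^{-1}$ and the columns $m_j$ of $M$. Choose
$h_1,h_2$ with $h_1[\varphi(1)]=h_2[\varphi(2)]=0$ such that the pairs
$(h_1[t],h_2[t])$ represent $N$ distinct points of $\PG(1,F)$. These two rows have
no other zeros. From now on $j$ ranges over $3,\ldots,N$. The elements
$a_j:=h_1[\varphi(j)]$ and $b_j:=h_2[\varphi(j)]$ are non-zero, and the ratios
$a_j/b_j$ are distinct.

Any $N-2$ coordinates can be prescribed freely on $W:=\ker h_1\cap\ker h_2$. As
$N\geq5$, any two coordinates other than the $j$-th can be prescribed freely on
$W_j:=\{x\in W\mid x[j]=0\}$. For $m_j\in W_j$ consider the linear forms
\[
 \alpha_t:=\sum_j a_jm_j[t]\lambda_j,\qquad
 \beta_t:=\sum_j b_jm_j[t]\lambda_j
\]
in $\lambda_3,\ldots,\lambda_N$. We claim that the $m_j$ can be chosen as follows:
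\begin{itemize}
\item[(i)] They form a basis of $W$, and $m_j[t]\neq0$ for $t\neq j$.
\item[(ii)] The forms $\beta_1,\alpha_2,\ell$ are linearly independent whenever
$\ell$ is one of the $3N-4$ forms $\lambda_j$, $\beta_t$ $(t\neq1)$, $\alpha_t$
$(t\neq2)$.
\end{itemize}
Each requirement follows from the non-vanishing of a polynomial on $\prod_jW_j$,
and we check that none of these polynomials is zero. For the coordinates $m_j[t]$
this is clear. For the basis property use $\det(m_j[t])_{j,t\geq3}$, which is
non-zero at a cyclic permutation matrix. For (ii) use the $3\times3$ minor of the
coefficients of $\beta_1,\alpha_2,\ell$ at three variables, chosen as follows.

For $\ell=\lambda_j$ take $\lambda_j,\lambda_k,\lambda_l$, where $k,l$ are the two
smallest other indices. Let $(m_k[1],m_k[2])=(1,0)$ and $(m_l[1],m_l[2])=(0,1)$.
The minor is then $\pm b_ka_l$.

For $\ell=\beta_2$ take $\lambda_3,\lambda_4,\lambda_5$, and let $(m_j[1],m_j[2])$
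be $(1,0),(0,1),(0,1)$ for $j=3,4,5$. The minor is $\pm b_3(a_4b_5-a_5b_4)$.

For $\ell=\beta_t$ with $t\geq3$ take $\lambda_t$ and two other variables
$\lambda_k,\lambda_l$. Let $(m_t[1],m_t[2])=(1,0)$, $(m_k[2],m_k[t])=(1,0)$, and
$(m_l[2],m_l[t])=(0,1)$. As $m_t[t]=0$, the minor is $\pm b_ta_kb_l$.

The forms $\alpha_t$ are treated symmetrically. The product of all these polynomials
has degree at most $1+(N-1)+(3N-4)=4n$ in each $m_j$. This proves the claim.

Next choose rows $h_j$ with $h_jm_k=\delta_{jk}$ for $k\geq3$. Adding a multiple of
$h_1$, we arrange that $h_j[\varphi(j)]=0$. The rows $h_1,\ldots,h_N$ form a basis,
whose dual basis consists of $m_3,\ldots,m_N$ and two further vectors $m_1,m_2$. For
all values of the $\lambda_j$, the two bases remain dual under the substitution
\[
 h_j\mapsto h_j+\lambda_j(b_jh_1-a_jh_2),\quad
 m_1\mapsto m_1-\sum_j\lambda_jb_jm_j,\quad
 m_2\mapsto m_2+\sum_j\lambda_ja_jm_j,
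\]
and $h_j[\varphi(j)]$ remains zero.

The conditions $m_1[1]=m_2[2]=0$ on the new vectors prescribe the values of
$\beta_1$ and $\alpha_2$. By the minor used for $\ell=\lambda_5$, they determine
$\lambda_3,\lambda_4$ as affine functions of $\lambda_5,\ldots,\lambda_N$. Consider
the coordinates of the new $h_j,m_1,m_2$ which (\ref{eq:type}) requires to be
non-zero. The linear part of each is a non-zero multiple of a form $\ell$ from (ii).
So each becomes a non-constant affine function of $\lambda_5,\ldots,\lambda_N$. A
variable $\lambda_j$, $j\geq5$, occurs only in $h_j,h_3,h_4,m_1,m_2$, hence in at
most $5n$ of these functions. They can therefore all be made non-zero at once.
\end{proof}

To obtain a bound on $|F|$ which is independent of $n$, we count matrices over
$F=\GF(q)$. Let $\psi$ be a non-trivial additive character of $F$. For $N\times N$
matrices $A,B$ put
\[
 K(A,B):=\frac1{|\GL_N(F)|}\sum_{M\in\GL_N(F)}\psi\bigl(\tr(AM+BM^{-1})\bigr).
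\]
Such matrix Kloosterman sums have been used to study the joint distribution of $M$
and $M^{-1}$; see \cite{perret}. Erd\'elyi and T\'oth \cite{erdelyi} give sharp
estimates and bounds in terms of ranks, and they also use averages over unipotent
subgroups. We prove an elementary bound in the uniform shape needed here.

\begin{lem}\label{lem:kloost}
Let $N\geq5$, let $r\geq1$ be the larger of the ranks of $A$ and $B$, and put
$d_r:=r(2N-r)$. Then $|K(A,B)|\leq16Nq^{1-d_r/5}$.
\end{lem}

\begin{proof}
Since $K(A,B)=K(B,A)$, we may assume that $B$ has rank $r$. Put
$k:=\min\{r,\lfloor2N/5\rfloor\}$, and let $U$ be a $k$-dimensional subspace of
$F^N$ on which $B$ is injective. If $EF^N\subseteq U\subseteq\ker E$, then replacing
$M$ by $M(I+E)$ adds $\tr((AM-M^{-1}B)E)$ to the argument of $\psi$. Averaging over
all such $E$ shows that $|K(A,B)|$ is at most the probability that a uniformly random
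$M$ satisfies
\begin{equation}\label{eq:event}
 M^{-1}Bx\equiv AMx\pmod U\qquad\text{for all }x\in U.
\end{equation}

Fix the restriction of $M$ to $U$, and let $j:=\dim(BU\cap MU)$. Then $M^{-1}$
induces a uniformly random isomorphism $F^N/MU\to F^N/U$, and (\ref{eq:event})
prescribes it on a subspace of dimension $k-j$. As
$\prod_{i\geq1}(1-q^{-i})>1/4$, the conditional probability of (\ref{eq:event}) is at
most $4q^{-(N-k)(k-j)}$.

The space $BU$ has at most $4q^{j(k-j)}\leq4q^{k^2/4}$ subspaces of dimension $j$.
Each lies in $MU$ with probability at most $q^{-j(N-k)}$. Summing over $j$ gives
\[
 |K(A,B)|\leq16(k+1)q^{-e},\qquad e:=kN-\tfrac54k^2.
\]
If $k=r$, then $e\geq rN/2\geq d_r/5$. Otherwise
$e=N^2/5-\frac54(2N/5-k)^2\geq N^2/5-1\geq d_r/5-1$.
\end{proof}

We can now state the main result on M\"obius pairs.

\begin{thm}\label{thm:type}
Let $n\geq4$ and let $\varphi$ be any permutation of $\{1,\ldots,N\}$.
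\begin{enumerate}
\item $\PG(n,F)$ contains a non-degenerate M\"obius pair of type $\varphi$ in each of
the following cases:
\[
 |F|>5n;\qquad |F|\geq4096;\qquad |F|\geq3\ \text{ and }\ N\geq10^{15}.
\]
\item Fix a prime power $q>1024$. Given an ordered simplex $\cP$ of $\PG(n,q)$, the
number of ordered simplices $\cQ$ which form with $\cP$ a non-degenerate M\"obius
pair of type $\varphi$ is
\[
 (1+o(1))\,\frac{(q-1)^{2N^2-3N}}{q^{N^2}}\prod_{i\geq1}(1-q^{-i})
\]
as $n\to\infty$, uniformly in $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
Ad~(b): The characteristic functions of $\{0\}$ and of $F\setminus\{0\}$ are
\[
 \frac1q\sum_{a\in F}\psi(ax)\qquad\text{and}\qquad
 \frac{q-1}q\Bigl(1-\frac1{q-1}\sum_{a\neq0}\psi(ax)\Bigr).
\]
Let $\cZ$ have exactly one position in each row and column. Multiplying over all
positions, we find that the matrices vanishing exactly on $\cZ$ have the
characteristic function
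\[
 M\mapsto\mu\sum_Ac_{\cZ}(A)\,\psi(\tr(A^{\Trans}M)),\qquad
 \mu:=\frac{(q-1)^{N^2-N}}{q^{N^2}}.
\]
Here $c_{\cZ}(A):=(1-q)^{-\nu}$, where $\nu$ is the number of non-zero entries of
$A$ outside $\cZ$.

A matrix of rank at most $r$ has an $r\times r$ submatrix of the same rank as itself.
Given the location of such a submatrix, the matrix is determined by its $d_r$
entries in the corresponding rows and columns. We bound $|c_{\cZ}(A)|$ by discarding
the factors belonging to all other entries. Summation over the values of a retained
entry contributes $2$ outside $\cZ$ and $q$ on $\cZ$. At most $2r$ retained
positions are in $\cZ$, so
\begin{equation}\label{eq:l1}
 \sum_{\operatorname{rank}A\leq r}|c_{\cZ}(A)|\leq N^{2r}2^{d_r}q^{2r}.
\end{equation}

Apply this expansion to both conditions in (\ref{eq:type}), multiply, and average
over $\GL_N(F)$. The term $A=B=0$ contributes $\mu^2$. Group the other terms by the
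larger rank $r$. By Lemma~\ref{lem:kloost} and (\ref{eq:l1}), the proportion of
matrices of type $\varphi$ is $\mu^2(1+\varepsilon)$ with
\[
 |\varepsilon|\leq\sum_{r=1}^N16Nq\,(Nq)^{4r}\bigl(4q^{-1/5}\bigr)^{d_r}.
\]
Since $4q^{-1/5}<1$ and $d_r\geq rN$, we obtain
\begin{equation}\label{eq:eta}
 |\varepsilon|\leq\sum_{r=1}^N\eta^r,\qquad
 \eta:=16N^5q^5\bigl(4q^{-1/5}\bigr)^N.
\end{equation}
For fixed $q$ we have $\eta\to0$. Each $\cQ$ is represented by $(q-1)^N$ matrices,
and $|\GL_N(F)|=q^{N^2}\prod_{i=1}^N(1-q^{-i})$. This gives the formula.

Ad~(a): The first case is Lemma~\ref{lem:large}, and the third is
Theorem~\ref{thm:sparse} with $d=1$. In the second case we may therefore assume
$4096\leq q=|F|\leq5n$. Then $N\geq820$ and $4\leq q^{1/6}$, whence
\[
 \eta\leq16N^5q^{5-N/30}\leq N^5\,2^{64-2N/5}<\tfrac12.
\]
By (\ref{eq:eta}), $|\varepsilon|<1$. So a matrix of type $\varphi$ exists.
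\end{proof}

\begin{rem}
For $n\geq4$ and $F\neq\GF(2)$, part~(a) covers all infinite fields and all but
finitely many finite spaces. Over $\GF(2)$ the complete answer is given by
Theorem~\ref{thm:dim}.
\end{rem}

\begin{rem}
By part~(b), for $q>1024$ all permutations occur asymptotically equally often. The
space $\PG(n,q)$ has at most $q^{N(N-1)/2}$ null polarities, and
$(q-1)^2/q>q^{1/2}$. So even among the pairs of type $\id$, the proportion linked by
a null polarity tends to zero.
\end{rem}

\section{Commuting elements and arbitrary M\"obius pairs}\label{se:group}

We recall the setting of \cite{hos-polar} and \cite[Section~3]{hos}. Let $p$ be a
prime, and let $\vG$ be a group whose commutator subgroup has order $p$. Assume that
all commutators and all $p$-th powers are central. Then $V:=\vG/Z(\vG)$ is a vector
space over $\GF(p)$, on which the commutator induces a non-degenerate alternating
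form. Suppose that $\dim V=N$ is finite, and hence even. Non-central elements
represent points of $\PG(n,p)$. Two of them commute precisely when their points are
conjugate under the null polarity $\pi$ of this form.

Let $x_1,\ldots,x_N$ represent a simplex. A \emph{companion} $x_i^*$ of $x_i$ is a
non-central element which commutes with all $x_l$, $l\neq i$.

\begin{lem}\label{lem:comp}
Companions exist. A non-central element commutes with $x_i^*$ if, and only if, its
point lies in the face opposite the point of $x_i$.
\end{lem}

\begin{proof}
The companions of $x_i$ are the representatives of the pole of that face under $\pi$.
The points conjugate to this pole are the points of the face.
\end{proof}

\begin{thm}\label{thm:group}
Let $N\geq6$, and let $x_1,\ldots,x_N\in\vG$ represent any simplex of $\PG(n,p)$.
\begin{enumerate}
\item A family $y_1,\ldots,y_N$ representing a second simplex gives a non-degenerate
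M\"obius pair of type $\varphi$ if, and only if,
\[
 [x_i^*,y_j]=1\iff i=j,\qquad [y_j^*,x_i]=1\iff i=\varphi(j).
\]
\item Such a family exists for every $\varphi$ if $p>\min\{5n,4096\}$, or if $p$ is
odd and $N\geq10^{15}$. For $p=2$ it exists precisely for $\varphi=\id$.
\item Let $p$ be odd, $N\geq10^{15}d^2$, and let $\cZ,\cZ'$ be $d$-sparse. Then some
family $y_1,\ldots,y_N$ representing a simplex satisfies
\[
 [x_i^*,y_j]=1\iff(i,j)\in\cZ,\qquad [y_j^*,x_i]=1\iff(j,i)\in\cZ'.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Modulo $Z(\vG)$, the families representing simplices are
$y_j=\prod_ix_i^{M_{ij}}$ with $M\in\GL_N(\GF(p))$. By Lemma~\ref{lem:comp},
$[x_i^*,y_j]=1$ means $M_{ij}=0$, and $[y_j^*,x_i]=1$ means $(M^{-1})_{ji}=0$. So (a)
is (\ref{eq:type}), (b) follows from Theorems~\ref{thm:dim} and~\ref{thm:type}, and
(c) follows from Theorem~\ref{thm:sparse}.
\end{proof}

\begin{rem}
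For the pairs of \cite{hos} one can take $x_i^*=y_i$ and $y_i^*=x_i$. The conditions
in (a) then say that no two members of the same family commute. For a general pair
the companions take over this role, and no such assertion about the families
themselves is made.
\end{rem}

\begin{exa}
Pairs of even dimension $n$ also have an interpretation by Pauli operators. Consider
$N$ qudits of prime dimension $p$, with basis states $|x\rangle$, $x\in\GF(p)^N$. Put
$\omega:=e^{2\pi\mathrm{i}/p}$ and
\[
 X(a)|x\rangle:=|x+a\rangle,\qquad
 Z(b)|x\rangle:=\omega^{b^{\Trans}x}|x\rangle,\qquad
 U|x\rangle:=|Mx\rangle.
\]
Then $UX(a)U^{-1}=X(Ma)$ and $UZ(b)U^{-1}=Z((M^{-1})^{\Trans}b)$. So $M$ has type
$\varphi$ precisely when, for each $j$, conjugation by $U$ spreads the operator $X$ of
the $j$-th qudit over all qudits except the $j$-th, and its operator $Z$ over all
qudits except the $\varphi(j)$-th. For five qutrits, $M=J-I$ achieves this with
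$\varphi=\id$. By Theorem~\ref{thm:dim}, no operator of the form $U$ does so for an
odd number $N\geq3$ of qubits.
\end{exa}

\section{Conclusion}

Non-degenerate M\"obius pairs exist in every dimension $n\geq3$ over every field, with
the sole exception of even dimensions over $\GF(2)$. This field is also the only one
over which sparse incidences between two simplices of high dimension cannot be
prescribed freely. It admits just one type of M\"obius pair, whereas every other field
eventually admits all types. The same contrast holds for the associated commutation
relations of qubits and of qudits of odd prime dimension.

For $n\geq4$, the list of realisable types remains undetermined only in the finitely
many spaces with $3\leq|F|<4096$, $|F|\leq5n$, and $n+1<10^{15}$. These constants have
not been optimised. It is also left open whether Theorem~\ref{thm:sparse} holds with
$d$ proportional to $N$, and whether the asymptotic formula of
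Theorem~\ref{thm:type} extends to all $q\geq3$.

\end{document}
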